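# A decidable dependent type theory for nominal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dependent type theory for nominal sets and prove that it normalizes. The theory has universes, first-class names, inductive families with binders, and dependent name-abstraction and freshness types with β- and η-rules. It has a model in nominal sets, decidable type checking, and canonicity. Equivariance, the existence of fresh names and the some/any principle are theorems whose proofs compute.

## 1. Introduction

Nominal sets [2, 3] give a semantics for syntax with binders. Bayeh, Fu and Selinger [1] lift every monoidal closed structure on the category Nom of nominal sets to its slices. Their motivation is a dependent type theory with binders, modelled in Nom, which they describe as having "so far proved to be elusive". To serve in a proof assistant, such a theory must also compute.

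The best previous results are these.

- Schöpp and Stark [4] give a bunched dependent type theory modelled in Nom. They do not treat normalization or decidability.
- Cheney [5] proves βη-equality decidable for LF with name abstraction. That system has no universes or dependent induction. As he notes, it cannot define the canonical maps [𝔸]ℕ → ℕ and [𝔸]𝔸 → 1+𝔸.
- Westbrook, Stump and Austin [6] add binders and name comparison to the Calculus of Inductive Constructions, and Westbrook proves β-normalization. To our knowledge this does not cover η, freshness types, or swapping.
- FreshMLTT, of Pitts, Matthiesen and Derikx [7], has swapping, local names and a model in Nom. Decidability is left open.
- PNTT, of Van Muylder, Nuyts and Devriese [8], has universes, freshness types and nominal data types. We know of no normalization theorem for it.

We prove normalization for a theory that combines these nominal features.

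**Theorem.** The type theory 𝒯 of Section 2 has the following properties.

**(A) Semantics.** It has a model whose contexts are nominal sets, in which the type Nm is the set of atoms and the quantifier И is name abstraction.

**(B) Nominal reasoning.** The quantifier И commutes with Π and Σ up to definitional isomorphism. Abstractions can be pattern matched, and names have decidable equality. Swapping by arbitrary name-valued terms is definable at every closed type. Equivariance, the existence of fresh names and the some/any principle are provable, in the forms stated in Section 5.

**(C) Normalization.** Every type and term has a unique normal form, which is computable. Definitional equality and type checking are decidable. Type formers are injective and pairwise disjoint.

**(D) Canonicity and adequacy.** Consider terms with no free variables and with free names in a finite set S. Those of type ℕ are numerals, and those of type Nm are elements of S. Those of the inductive type Λ of λ-terms correspond bijectively to α-classes of λ-terms with free variables in S.

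The local separated product of [1] cannot itself be a type former, because it is not stable under substitution. Suppose bifunctors on the slices extended ∗ and commuted with pullback. Over 𝔸, tensoring the diagonal section with itself would give an equivariant map 𝔸 → 𝔸∗𝔸. No such map exists, since equivariant maps do not enlarge support. We therefore use separation only on contexts.

The proof has three main steps.

1. We make name capture an isomorphism of contexts. All names can then be moved to the end of a context, and the usual freshness side conditions disappear.
2. We show that normal forms are sheaves for the weakening of names. This lets the evaluator remove a name that a value does not use.
3. We evaluate over renamings that lose no information, so that freshness tests are stable under renaming.

Several ingredients are borrowed. The equivalence Nom/Γ ≃ Nom/(Γ∗𝔸) behind step 1 comes from Menni [9] and Schöpp and Stark [4]. Variables with name parameters follow Miller's raising [10] and Baelde's lifting [11]. Our freshness type is the nullary Gel type of [12, 8], and our case analysis on names follows [8]. We use Coquand's form of normalization by gluing [13], an idempotence argument as in [14], and Streicher's sheafified universes [15].

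We do not claim decidability for FreshMLTT or PNTT exactly as published. In particular, PNTT is univalent, whereas 𝒯, like Nom, has unique identity proofs. The metatheory is ZFC with inaccessibles κ₀ < κ₁ < ⋯, and V_ℓ denotes the Grothendieck universe at κ_ℓ.

## 2. The theory

Let 𝕀 be the category of finite ordinals and injections, with monoidal product +. A *model* is a category with families 𝒞 [16] carrying the structure listed below. We write ⋄ for the empty context, Ty_ℓ(Γ) for the types of level ℓ, and Γ.A, p, q for context extension. *Closed* means defined in ⋄.

**(M) Ordinary formers.** There are Π- and Σ-types, at the maximum of the two levels, and unit types 1_ℓ with element ⋆. All have β and η. There are universes U_ℓ of level ℓ+1, with inverse bijections El and code between Tm(Γ,U_ℓ) and Ty_ℓ(Γ). We usually omit El and code.

**(Act) Fresh names.** There is a functor ∗ : 𝒞 × 𝕀ᵒᵖ → 𝒞 with σ∗0 = σ and (σ∗ρ)∗ρ′ = σ∗(ρ+ρ′).

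Think of Γ∗n as Γ followed by n distinct fresh names, which we label a, b, …. Write w : Γ∗n → Γ for weakening, and w₁, w₂ : Γ∗2 → Γ∗1 for the maps induced by the two injections 1 → 2. Weakenings are often left implicit.

**(И) Abstraction.** Each B ∈ Ty_ℓ(Γ∗1) gives Иa.B ∈ Ty_ℓ(Γ), with inverse bijections

  ⟨a⟩(−) : Tm(Γ∗1, B) ⇄ Tm(Γ, Иa.B) : (−)@a.

**(Fr) Freshness.** Each A ∈ Ty_ℓ(Γ) gives Fr_a A ∈ Ty_ℓ(Γ∗1), with inverse bijections

  fr_a : Tm(Γ, A) ⇄ Tm(Γ∗1, Fr_a A) : νa.(−).

**(Cap) Capture.** The map (p∗1, q@a) : (Γ.Иa.B)∗1 → (Γ∗1).B is invertible.

**(Desc) Descent.** If t ∈ Tm(Γ∗1, A[w]) and t[w₁] = t[w₂], then t = t₀[w] for a unique t₀ ∈ Tm(Γ,A).

**(Nm) Names.** There is a closed type Nm of level 0 and a term a ∈ Tm(⋄∗1, Nm). Each fresh name in Γ∗n thus gives a term of type Nm. There are two eliminators.

- For closed P : Nm → U_ℓ and s ∈ Tm(⋄∗1, P a), there is a closed term gen(P,s) : Π(x:Nm) P x, with gen(P,s) a = s.
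- In any context, take P : (Иa.Nm) → U_ℓ, h₀ : P(⟨a⟩a), h₁ : Π(x:Nm) P(⟨a⟩x) and f : Иa.Nm. There is a term case(P,h₀,h₁,f) : P f, with

  case(P,h₀,h₁,⟨a⟩a) = h₀,  case(P,h₀,h₁,⟨a⟩x[w]) = h₁ x.

**(Ind) Inductive families with binders.** A *shape* is a finite list of constructors k, each with a finite list of numbers n_kj. The number n_kj says how many names the j-th recursive argument binds. For each shape and level, a *description* d is an element of the closed Σ-type of tuples

  I : U_ℓ,  A_k : U_ℓ,  o_k : A_k → I,  i_kj : A_k → Иā.I,

where ā has length n_kj. For i : I there is a type D(d,i) of level ℓ. Its constructors are

  c_k(x,ȳ) : D(d, o_k x),  for x : A_k and y_j : Иā.D(d, (i_kj x)@ā).

Take a motive P : Π(i:I) D(d,i) → U_m and methods

  h_k : Π x ȳ. (Иā.P ((i_kj x)@ā) (y_j@ā))_j → P (o_k x) (c_k(x,ȳ)).

Then each t : D(d,i) has a term rec(P,h̄,t) : P i t, and

  rec(P,h̄,c_k(x,ȳ)) = h_k x ȳ (⟨ā⟩rec(P,h̄,y_j@ā))_j.

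This scheme gives 0, sums, Bool and ℕ. It gives Id_A(x,−), by taking I = A and one nonrecursive constructor with A₁ = 1 and o₁ = λ_.x. It also gives Λ, with constructors var : Nm → Λ, app : Λ → Λ → Λ and lam : (Иa.Λ) → Λ.

**(Id) Identity.** For e : Id(x,x) there is uip(e) : Id(refl,e), with uip(refl) = refl. For A ∈ Ty_ℓ(Γ), f : Иa.A and e : Иa.Иb.Id(f@a, f@b), there is

  const(f,e) : Σ(x:A) Id(⟨a⟩x, f),  with const(⟨a⟩x, ⟨a⟩⟨b⟩refl) = (x, refl).

Thus const is the propositional counterpart of (Desc).

All formers commute with substitution in Γ, where σ acts by σ∗n on anything in Γ∗n. The operation gen has no Γ, so it needs no such law.

This is a recursively presented essentially algebraic theory. It therefore has an initial model, consisting of the provably defined expressions modulo provable equality [17]. **We define 𝒯 to be this initial model.** Its equality is definitional equality. Definedness and equality in 𝒯 are recursively enumerable.

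## 3. Worlds and the named calculus

A *scope* S is a finite ordinal whose elements we label by letters. Write S,a for adding a last name and S∖a for deleting a name. A *telescope* Δ is a list of declarations x :_T A, where T is a scope. It denotes a context:

  |·| = ⋄,  |Δ, x :_T A| = |Δ|.И^T A,  where A ∈ Ty(|Δ|∗T).

Here И^T abstracts all the names of T. A *world* is a pair Θ = (Δ | S), and it denotes |Θ| = |Δ|∗S.

Concreting the variable x :_T A at the names of T gives a term x[id] in |Δ|∗T. For an injection τ : T → S, write t[τ] for t[|Δ|∗τ]. The *occurrence* x[τ] denotes x[id][τ].

For A ∈ Ty(|Θ|), put Θ▹A = (Δ, x :_S A | S). Iterating (Cap) gives an isomorphism

  κ = (p∗S, x[id]) : |Θ▹A| ≅ |Θ|.A.

Every context of 𝒯 is built from ⋄ by extension and ∗. Hence every context is effectively isomorphic to a world.

In worlds, the rules take the following form, with scopes read up to permutation.

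| Premise | Conclusion |
|---|---|
| x :_T A in Δ, and τ : T → S injective | Δ ∣ S ⊢ x[τ] : A[τ] |
| Δ, x :_S A ∣ S ⊢ t : B | Δ ∣ S ⊢ λx.t : Π(x:A)B |
| Δ ∣ S,a ⊢ t : B | Δ ∣ S ⊢ ⟨a⟩t : Иa.B |
| Δ ∣ S ⊢ t : Иa.B | Δ ∣ S,a ⊢ t@a : B |
| Δ ∣ S ⊢ t : A | Δ ∣ S,a ⊢ fr_a t : Fr_a A |
| Δ ∣ S,a ⊢ t : Fr_a A | Δ ∣ S ⊢ νa.t : A |

None of these rules removes a variable or has a freshness premise. We write x for x[τ] when τ is an inclusion.

Substituting u for x replaces x[τ] by u[τ], so it may capture names. Weakening by a name gives each bound variable one more parameter. For example, λx.x in the empty scope becomes λx.x[a] in the scope a.

A *named expression* is a finite tree built from occurrences, names, the operations t[τ], and the type and term operations of Section 2, with all their arguments supplied. Type checking is the problem of deciding whether such an expression is defined, with a given type, in a given world.

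## 4. The model in nominal sets

We prove (A). Fix a countably infinite set 𝔸 of atoms. An *FM-set* is a hereditarily finitely supported set over 𝔸. We use freshness #, abstraction ⟨a⟩y and concretion as in [2, 3].

Contexts are nominal sets, each lying in some V_ℓ, and substitutions are equivariant maps. A type of level ℓ over Γ is an equivariant function A from Γ to the FM-sets of rank below κ_ℓ. A term is an equivariant function t with t(γ) ∈ A(γ). Substitution is composition, and Γ.A = {(γ,x) : x ∈ A(γ)}.

Interpret Σ by pairs, Π by finitely supported dependent functions, 1 by a singleton, and U_ℓ by the set of FM-sets of rank below κ_ℓ. This validates (M).

Put Γ∗1 = {(γ,a) : a # γ} and iterate to obtain Γ∗n. The map Γ∗ρ selects and reorders the added atoms. This validates (Act).

We use the following fact repeatedly.

(†) If s is equivariant on Γ∗1 and a # s(γ,a) for all (γ,a), then s(γ,a) is independent of a.

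Indeed, let b ≠ a be fresh for γ. Then b # s(γ,a), so s(γ,b) = (a b)·s(γ,a) = s(γ,a).

Define

  (Иa.B)(γ) = {⟨a⟩y : a # γ, y ∈ B(γ,a)},
  (Fr_a A)(γ,a) = {x ∈ A(γ) : a # x}.

Both commute strictly with substitution. For the first, the bound atom can always be renamed to be fresh for the new environment as well.

Abstraction sends t to γ ↦ ⟨a⟩t(γ,a), which is well defined by (†). Its inverse is concretion. The map fr_a is weakening, and (†) provides its inverse. The inverse required by (Cap) is (γ,a,y) ↦ (γ,⟨a⟩y,a). The hypothesis of (Desc) says t(γ,a) = t(γ,b) for distinct fresh a and b. Hence a # t(γ,a), and (†) applies.

Interpret Nm by 𝔸. Since ⋄∗1 ≅ 𝔸, the term s is already the function required for gen(P,s). The set [𝔸]𝔸 consists of ⟨a⟩a and one element ⟨a⟩x, with a ≠ x, for each atom x. This defines case.

For a description d, let D(d,−) be the least family such that

  (k, x, (⟨ā_j⟩y_j)_j) ∈ D(d, o_k x)

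whenever x ∈ A_k, each ā_j is a list of distinct atoms fresh for (d,x), and y_j ∈ D(d, (i_kj x)@ā_j). This definition is equivariant in d and the index, so it defines a type.

Define rec by its computation rule, by recursion on height and for all parameters simultaneously. Choose the ā_j fresh for all the data. Equivariance at smaller heights and (†) make the result independent of this choice, and equivariant.

Identity types are now equality, which gives uip. The premise of const says f@a = f@b for fresh a and b. By (†) this common value x is independent of the fresh atom, and f = ⟨a⟩x. This defines const and completes the proof of (A). ∎

## 5. Nominal reasoning inside 𝒯

We prove (B). A *proposition* is a type any two of whose elements are provably identical. By uip, identity types are propositions. We omit motives when they are clear.

**Commutation.** By (И) and (Cap) there are bijections, natural in Γ,

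  Tm(Γ, Иa.Π(x:A)B) ≅ Tm((Γ∗1).A, B)
   ≅ Tm((Γ.Иa.A)∗1, B) ≅ Tm(Γ, Π(f:Иa.A) Иa.B{f@a/x}).

They give a definitional isomorphism of types. Its inverse sends h to ⟨a⟩λx.(h ⟨a⟩x)@a. This is the extent operator of [8], and here it computes on every argument. Commutation with Σ follows by applying (И) to both components.

**Matching on abstractions.** To define a function of type Π(f:Иa.B) C(f), it suffices to give t : Fr_a C(⟨a⟩x) with a in scope and x : B. The function is λf.νa.t{f@a/x}.

Here x is an ordinary variable, so any eliminator may be applied to it. For example, the clauses inl y ↦ fr_a inl⟨a⟩y and inr y ↦ fr_a inr⟨a⟩y define a map Иa.(A+B) → (Иa.A)+(Иa.B). Recursion with 0 ↦ fr_a 0 and step y ↦ fr_a suc(νa.y) defines a map (Иa.ℕ) → ℕ.

**Strengthening.** If Q is a proposition, then (Иa.Q) → Q. Indeed, every f : Иa.Q satisfies the premise of const.

**Matching on two names.** Let P : Nm → Nm → U_ℓ be closed. Let s : P a a and t : P a b have no free variables and have scopes a and a,b. Define

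  g = gen(⟨a⟩t) : Πy.Иa.P a y,
  m = λf.case(⟨a⟩s, g, f) : Πf.Иa.P a (f@a),
  match(s,t) = gen(λy.(m ⟨a⟩y)@a) : Πx y.P x y.

The computation rules give match(s,t) a a = s and match(s,t) a b = t.

The function y ↦ case(true, λ_.false, ⟨a⟩y) sends a to true. It sends every name-valued term from the scope without a to false. Transport therefore refutes Id(a,b), and match gives a term dec : Πx y. Id(x,y) + (Id(x,y) → 0).

**Swapping and equivariance.** For a closed type X, put

  swap_X = match(λz.z, λz.z[(a b)]) : Nm → Nm → X → X.

In the model of Section 4 this is the permutation action. For closed f : X → Y, the term match(λz.refl, λz.refl) proves

  Πx y z. Id(swap x y (f z), f (swap x y z)),

because (f z)[(a b)] = f (z[(a b)]).

**Freshness.** Following Gabbay and Pitts, define x # z to be Иb.Id(swap x b z, z).

If z comes from the empty scope, then ⟨b⟩refl proves a # z. Strengthening gives the existence of fresh names, in the form

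  Πz. (Πx. x # z → Q) → Q  for every proposition Q.

Conversely, let z : X have scope a, and suppose a # z. This says Иb.Id(z[b], z[a]). Applying const to ⟨a⟩z gives a term z₀ in the empty scope with Id(z₀,z). So a name that is provably fresh can be removed.

**Some/any.** Let P : Nm → X → U_ℓ be closed and proposition-valued. Then

  Πx z. x # z → ((Иb.P b z) ↔ P x z).

By gen we may take x = a. By the previous paragraph we may replace z by a term z₀ of the empty scope. From e : P a z₀ we obtain ⟨b⟩e[b]. From f : Иb.P b z₀ we obtain ⟨b⟩((f@b)[(a b)]) : Иb.P a z₀, and then strengthen. This proves (B). ∎

As an example, capture-avoiding substitution of u for x in Λ is an instance of rec, using dec at variables. Its binder clause holds definitionally, with no side condition:

  sub x u (lam ⟨a⟩t) = lam ⟨a⟩(sub x u t).

## 6. Renamings and sheaves

### Renamings

A *renaming* r : (Δ′ | S′) → (Δ | S) consists of:

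- an injection ρ : S → S′, whose complement we call E;
- for each x :_T A in Δ, an occurrence r(x) over Δ′ in the scope E+T.

We require a substitution σ : |Δ′|∗E → |Δ| with x[id][σ∗T] = r(x) for every x. It is unique, because abstraction is bijective. Let |r| be the composite

  |Δ′|∗S′ ≅ |Δ′|∗E∗S → |Δ|∗S,

whose second map is σ∗S. We write t[r] for t[|r|].

If r(x) = x′[τ], then r sends the occurrence x[θ] to x′[[incl_E, ρθ]∘τ]. By functoriality of ∗, the result denotes x[θ][r].

Let r′ be a renaming into (Δ′ | S′), with complement E′ and r′(x′) = x″[τ′]. The composite r∘r′ has injection ρ′ρ, whose complement we identify with E′+E. It sends x to x″[(E′+τ)∘τ′], and its substitution is σ∘(σ′∗E). This defines a countable category ℛ and a functor |−| : ℛ → 𝒯.

We need four constructions. Each equation between renamings below holds because both sides have the same injection and the same occurrences.

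- **Pure renamings.** An injection ρ : S → S′ gives a renaming (Δ | S′) → (Δ | S) sending x to x[T ⊆ E+T]. It denotes |Δ|∗ρ.
- **Adding names.** Put Θ∗n = (Δ | S+n). The renaming r∗n has injection ρ+n and the same occurrences as r. Together with pure renamings, this gives an action of 𝕀ᵒᵖ on ℛ, preserved by |−|.
- **Deleting names.** Put Θ∖a = (Δ | S∖a). The renaming r∖a : Θ′∖ρa → Θ∖a has the same occurrences as r. The pure isomorphism u_a : Θ → (Θ∖a)∗1 moves a to the end. It is the identity when a is last, and

  u_a ∘ r = ((r∖a)∗1) ∘ u_ρa.  (1)

- **Adding variables.** Dropping the last variable is a renaming p. Since E+S ≅ S′, a renaming Θ′ → Θ▹A is the same as a renaming r : Θ′ → Θ together with an occurrence in Θ′ of type A[r]. In particular there is a renaming r▹A : Θ′▹A[r] → Θ▹A, sending the last variable to the last variable.

Call r *faithful* if it sends distinct variables to occurrences of distinct variables, and each r(x) uses every parameter in T. Faithful renamings form a subcategory ℱ. It contains the pure renamings and the projections, and is closed under ∗n, ∖a and ▹A. By the formula above, a faithful renaming acts injectively on occurrences.

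### Sheaves

Work on either ℛ or ℱ. Call a presheaf F a *sheaf* if each diagram

  F(Θ) → F(Θ∗1) ⇉ F(Θ∗2)

is an equalizer. Call a map F → X a *relative sheaf* if the same holds for the fibres over each ξ ∈ X(Θ) and its weakenings.

By (Desc), terms form a relative sheaf over types. By (Desc) at U_ℓ, types form a sheaf. Hence terms form a sheaf too. Names and occurrences also form sheaves: such an element is equalized exactly when it does not mention the last name.

**Lemma 1.** These are the sheaves, and relative sheaves, for the Grothendieck topology whose covering sieves are those containing some w : Θ∗n → Θ.

*Proof.* Since r∘w = w∘(r∗1), the single maps w : Θ∗1 → Θ form a coverage. It generates the stated topology, and a coverage has the same sheaves as the topology it generates [18, C2.1]. It remains to show that z ∈ F(Θ∗1) is a matching family for w exactly when z·w₁ = z·w₂. Necessity is clear.

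For sufficiency, suppose w∘r = w∘r′, and let a and a′ be the images of the last name under r and r′. If a = a′, then r = r′. Otherwise their common occurrences avoid both a and a′. They define a renaming r″ into Θ∗2 with w₁r″ = r and w₂r″ = r′. The typing equations for r″ hold after weakening, so they hold by (Desc), inductively along the telescope. If r is faithful, so is r″. Hence z·r = z·r′.

The same proof applies to fibres. ∎

We use the following standard facts about sheaves for a Grothendieck topology [18, A4]. A dependent product of a relative sheaf is a relative sheaf. Sheafification preserves finite limits, and its unit is locally surjective. For a relative sheaf, the naturality square of the unit is a pullback, since the comparison map is a local isomorphism between relative sheaves.

The equalizer description shows that our sheaves are closed under limits, coproducts and increasing unions. They are also closed under the three operations

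  Θ ↦ F(Θ∗n),  LF : Θ ↦ ∐_{a∈S} F(Θ∖a),  Θ ↦ ∐_A F(Θ▹A),  (2)

where the third is considered only on ℛ.

- For the first, permute the scope.
- For the second, an equalized pair (a,z) over Θ∗1 cannot have a last. Then z is an equalized element of F((Θ∖a)∗1).
- The third is a dependent product of F over the occurrences of type A, by the universal property of Θ▹A. So it is a relative sheaf over the sheaf of types.

## 7. Normal forms

Consider the following grammar.

  K ::= U_ℓ ∣ 1_ℓ ∣ Nm ∣ Π(x:K)K ∣ Σ(x:K)K ∣ Иa.K ∣ Fr_a K ∣ D(v,v) ∣ El n

  v ::= code K ∣ ⋆ ∣ a ∣ λx.v ∣ (v,v) ∣ ⟨a⟩v ∣ fr_a v ∣ c_k(v,v̄) ∣ (n : K)

  n ::= x[τ] ∣ n v ∣ fst n ∣ snd n ∣ n@a ∣ νa.n ∣ rec(v,v̄,n) ∣ gen(v,v) n
    ∣ case(v,v,v,⟨a⟩n) ∣ uip(n) ∣ const(v,⟨a⟩⟨b⟩n)

In (n : K), the tree K must have the form Nm, D(v,v′) or El n′. The node denotes the same term as n.

Every node also carries the arguments of its operation that are not displayed, as trees of sort K or v. For example, λ and application carry their domain and codomain, and c_k carries its description.

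Subtrees live in the worlds prescribed by Section 3: Θ▹A under a variable binder, Θ∗1 under a name binder, and Θ∖a under Fr_a, fr_a and @a. The two arguments of gen live in (· | 0) and (· | 1).

We consider only well-typed trees. Because all arguments are present, a tree and its world determine its denotation, written |K|, |v| or |n|.

Renamings act structurally. They use r▹A, r∗1 and r∖a on the corresponding subtrees, and leave the arguments of gen unchanged. The action preserves typing and commutes with denotation, by (1) and stability under substitution. By induction on trees, faithful renamings act injectively.

Call a tree *reduced* if n·w₁ ≠ n·w₂ in each of its subtrees case(v,v′,v″,⟨a⟩n). This is a decidable syntactic condition. Reduced trees of the three sorts are called *normal types*, *normal terms* (Nf) and *neutrals* (Ne).

**Lemma 2.** Normal types, normal terms and neutrals form sheaves on ℱ.

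*Proof.* First consider all well-typed trees, as presheaves on ℛ. We show by induction that the trees of height at most h form sheaves.

The possible arguments of a node lie in sheaves obtained from the trees of smaller height by the operations (2). For the closed arguments of gen they lie in a constant presheaf, which is a sheaf. The typing conditions on a node are equations between natural maps. Their targets are the sheaves of types and terms, or sheaves obtained from these by (2). So the well-typed argument tuples of each kind of node form a finite limit of sheaves. Take the coproduct over the kinds of node, and then the union over h.

Now let r be faithful. We have n·(r∗1)·w_i = n·w_i·(r∗2), and r∗2 acts injectively. Hence a tree is reduced if and only if its restriction along r is reduced. So reduced trees form presheaves on ℱ. Taking r = w shows that the descent of a reduced tree is reduced. ∎

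From now on all presheaves are on ℱ, and all renamings are faithful.

## 8. The glued model

### Candidates

A *candidate* 𝐀 of level ℓ at Θ consists of:

- a normal type K(𝐀) of level ℓ, whose denotation A we call the type of 𝐀;
- sets [𝐀r] ∈ V_ℓ for r : Θ′ → Θ, forming a relative sheaf over the presheaf represented by Θ;
- natural maps ↑ : Ne(Θ′,A[r]) → [𝐀r] and ↓ : [𝐀r] → Nf(Θ′,A[r]), with |↓↑n| = |n|.

Write [𝐀] for the set at the identity, and |α| for |↓α|. Candidates form a presheaf Cand_ℓ under precomposition. It need not be a sheaf, so it cannot interpret the universe directly.

**Lemma 3.** There is a sheaf Code_ℓ with values in V_{ℓ+1}, natural maps η : Cand_ℓ → Code_ℓ and δ : Code_ℓ → Cand_ℓ, and natural isomorphisms δη𝐀 ≅ 𝐀 preserving K, ↑ and ↓.

*Proof.* Let E → Cand_ℓ be the relative sheaf with fibres [𝐀]. Let E⁺ → Code_ℓ be its sheafification, with unit η. Then E is the pullback of E⁺ along η.

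The candidate structure consists of a map K from Cand_ℓ to normal types, and maps ↑ : Ne ×_Ty Cand_ℓ → E and ↓ : E → Nf. By Lemma 2 and preservation of finite limits, these maps and their equations pass to E⁺ → Code_ℓ.

Every code has a weakening of the form η𝐀. Its fibre injects into [𝐀], and so has a copy in V_ℓ. Choose one such copy for each code at each world. Define δz using the chosen fibres over the restrictions of z. This is natural in z, and the pullback square gives the required isomorphisms. ∎

When a construction produces a candidate 𝐀, we use the code η𝐀 and transport elements along this isomorphism. We suppress η, δ and the transport. This is harmless, because the only axioms equating types are stability under substitution and the El/code bijection, and both are checked below.

### Operations on candidates

We describe each construction at one world. At later stages it is applied to the restricted arguments, so it commutes strictly with restriction. Undisplayed arguments of a tree are filled in by applying K or ↓ to the corresponding semantic arguments. In every case, |↓↑n| = |n| is immediate or follows from the η-law of the type.

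**Functions and pairs.** Let 𝐀 be a candidate at Θ and B ∈ Ty(|Θ|.A). Let 𝐁(r,α), for α ∈ [𝐀r], be a natural family of candidates with types B[r,|α|]. Put x̂ = ↑x[id] at Θ▹A.

The Π-candidate has normal type Π(x:K(𝐀)) K(𝐁(p,x̂)). Its elements are the natural families φ(r,α) ∈ [𝐁(r,α)] for which some term f satisfies |φ(r,α)| = f[r] |α|. Put

  ↓φ = λx.↓φ(p,x̂),  (↑n)(r,α) = ↑((n·r) (↓α)).

By η, we have f = |↓φ|. Naturality of ↓ follows from p∘(r▹A) = r∘p.

For the sheaf condition, an equalized φ descends because dependent products preserve relative sheaves. Its term f descends by (Desc). The equation relating the two holds after weakening, and hence holds.

The Σ-candidate has the analogous normal type. Its elements are dependent pairs, with ↓ acting componentwise and ↑n = (↑fst n, ↑snd n). The unit candidate is a singleton. Both are relative sheaves.

**Universes.** The candidate for U_ℓ has normal type U_ℓ and elements Code_ℓ(Θ), with ↓z = code K(z). The code ↑n has normal type El n. Its elements are the neutrals m of type El|n|, with ↑m = m and ↓m = (m : El n). Lemmas 2 and 3 give the sheaf conditions.

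**Abstraction and freshness.** For 𝐁 at Θ∗1 and 𝐀 at Θ∖a, define:

| Candidate | Normal type | Elements | ↓ | ↑n |
|---|---|---|---|---|
| И𝐁 | Иa.K(𝐁) | [𝐁] | β ↦ ⟨a⟩↓β | ↑(n@a) |
| Fr_a 𝐀 | Fr_a K(𝐀) | [𝐀] | α ↦ fr_a ↓α | ↑(νa.n) |

Restriction along r is restriction along r∗1 and r∖a respectively. In νa.n we first move a to the end of the scope. The sheaf conditions follow as for (2).

**Names.** The candidate for Nm has normal type Nm and elements S ⊔ Ne(Θ,Nm). We put ↑n = n, ↓a = a and ↓n = (n : Nm).

**Inductive families.** Take a semantic description 𝐝, that is, an element of the candidate for the Σ-type of descriptions. Take also an index 𝐢. Define the sets 𝐃(𝐝,𝐢) inductively, at all worlds simultaneously. Their elements are:

- the neutrals of type D(|𝐝|,|𝐢|);
- the triples (k,α,β̄) with α ∈ [𝐀_k], 𝐢 = 𝐨_k α, and β_j ∈ 𝐃(𝐝·w, 𝐢_kj α) at Θ∗n_kj.

Restriction is componentwise and preserves height. The normal type is K = D(↓𝐝,↓𝐢), the map ↑ is inclusion, and

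  ↓n = (n : K),  ↓(k,α,β̄) = c_k(↓α, (⟨ā⟩↓β_j)_j).

These sets lie in V_ℓ, since their elements are finite trees labelled from countably many sets in V_ℓ.

The sheaf condition follows by induction on height. A neutral descends uniquely by Lemma 2. In an equalized triple, α descends uniquely. The index equation holds after weakening, and hence holds. Each β_j descends uniquely by the induction hypothesis, after a permutation of the scope.

### The model

Define 𝒢 as follows.

- A context is a context Γ of 𝒯, a presheaf X with values in some V_ℓ, and a natural map sending ξ ∈ X(Θ) to a substitution |ξ| : |Θ| → Γ.
- A substitution is a substitution of 𝒯 together with a natural map lying over it.
- A type is A ∈ Ty_ℓ(Γ) together with a natural map 𝐀 : X → Code_ℓ, where 𝐀(ξ) has type A[|ξ|].
- A term is a term t together with a natural section 𝐭(ξ) ∈ [𝐀(ξ)] that *tracks* it: |𝐭(ξ)| = t[|ξ|].

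**Proposition 4.** 𝒢 is a model, and the projection 𝒢 → 𝒯 is a homomorphism.

*Proof.* On syntactic components, use the operations of 𝒯. The empty context has the terminal presheaf. Extension consists of pairs (ξ,α) with α ∈ [𝐀(ξ)], and |(ξ,α)| = (|ξ|,|α|). This gives a category with families. All formers below are defined pointwise in ξ, so they commute with substitution.

*(M).* Use the candidates above, with the family (r,α) ↦ 𝐁(ξ·r,α). Abstraction is (λ𝐭)(ξ)(r,α) = 𝐭(ξ·r,α), and application is evaluation at the identity renaming. These are mutually inverse by naturality. Pairs and units are pointwise. Terms of U_ℓ and types of level ℓ have the same semantic data, a map into Code_ℓ, so El and code act as the identity on that data.

*(Act).* Put X∗1 = LX, with |(a,ξ)| = (|ξ|∗1)∘|u_a|. This is natural by (1). For ξ ∈ X(Θ), let ξ∗1 ∈ (X∗1)(Θ∗1) be the pair of the last name and ξ. Every element satisfies

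  (a,ξ) = (ξ∗1)·u_a.  (3)

By (1) and (3), a natural map or section on X∗1 is the same as a family of values at the elements ξ∗1, natural for the renamings r∗1. One extends such a family by restricting along u_a. Iterating gives X∗n and elements ξ∗n with the same property.

For f : X → Y and ρ : m → n, define

  (f∗ρ)(ξ∗n) = (f(ξ)∗m)·(Θ∗ρ).

This lies over the corresponding syntactic map, by functoriality of ∗. The action laws can be checked on the elements ξ∗n, where they are the action laws of ℱ.

*(И), (Fr), (Cap).* Put

  (И𝐁)(ξ) = И(𝐁(ξ∗1)),  (Fr 𝐀)(a,ξ) = Fr_a(𝐀(ξ)).

The elements of (И𝐁)(ξ) are those of 𝐁(ξ∗1). The elements of (Fr 𝐀)(ξ∗1) are those of 𝐀(ξ). So the description of sections on X∗1 gives both term bijections. They respect tracking by the definition of ↓.

The capture map sends (a,(ξ,β)) to ((a,ξ), β·u_a). It is bijective because u_a is invertible.

*(Desc).* If 𝐭 satisfies the premise, then each 𝐭(ξ∗1) is equalized, and so descends uniquely to [𝐀(ξ)]. Uniqueness makes the resulting section natural. It tracks t₀ because it does so after weakening.

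The remaining operations are defined by cases. In every case, tracking follows from the corresponding computation rule or from |↑n| = |n|.

*(Nm).* The presheaf of ⋄∗1 is the presheaf of names, which interprets a. A semantic argument 𝐬 of gen is therefore a natural family 𝐬(a), for a ∈ S. Let P̂ be ↓𝐏 at (· | 0), and let ŝ be ↓𝐬(a) at (· | a). Interpret gen by

  a ↦ 𝐬(a),  n ↦ ↑(gen(P̂,ŝ) n).

For case, the scrutinee φ is a name or a neutral at Θ∗1. There are three mutually exclusive possibilities.

1. If φ is the last name, return 𝐡₀.
2. If φ·w₁ = φ·w₂, write φ = α·w by the sheaf condition, and return 𝐡₁ α.
3. Otherwise φ is a neutral. Return ↑case(↓𝐏,↓𝐡₀,↓𝐡₁,⟨a⟩φ).

The tree in the third clause is reduced. All three possibilities are preserved by faithful renamings, as in Lemma 2, so the operation is natural. The first two clauses give the computation rules.

*(Ind).* Constructors form triples. Define rec by recursion on height:

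  n ↦ ↑rec(↓𝐏,↓𝐡̄,n),
  (k,α,β̄) ↦ 𝐡_k α β̄ (rec(𝐏·w, 𝐡̄·w, β_j))_j.

Naturality and tracking follow by the same induction. The second clause is the computation rule.

*(Id).* An element of an identity candidate is either a neutral or the unique constructor element. The latter exists only when the two semantic endpoints are equal. On a neutral, uip and const return ↑ of the corresponding neutral tree.

On the constructor element, uip returns refl. For const, the constructor element shows that its argument φ ∈ [𝐀w] satisfies φ·w₁ = φ·w₂. Hence φ = α·w for a unique α, and we return (α,refl). These clauses are natural and give both computation rules. ∎

## 9. Normalization and its consequences

By initiality, the projection 𝒢 → 𝒯 has a section ⟦−⟧. Define a *generic environment* γ_Θ ∈ ⟦|Θ|⟧(Θ) for each world. For (· | 0) it is the unique element. Otherwise put

  γ_(Δ|S) = γ_(Δ|0)∗S,
  γ_(Δ, x:_T A | 0) = (γ_(Δ|0)·p, ↑x[id]).

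In the second line, ↑ is taken in the candidate for A at (Δ, x :_T A | T). Its elements are those of the candidate for И^T A, as required.

By induction, |γ_Θ| = id. The definitions also give:

- **(a)** γ_{Θ∗1} = γ_Θ∗1;
- **(b)** ⟦|r|⟧γ_{Θ′} = γ_Θ·r, whenever r : Θ′ → Θ is a composite of pure renamings and projections;
- **(c)** ⟦κ⟧γ_{Θ▹A} = (γ_Θ·p, ↑x[id]).

For types and terms in |Θ|, define

  nf(A) = K(⟦A⟧γ_Θ),  nf(t) = ↓(⟦t⟧γ_Θ).

By tracking, |nf(A)| = A and |nf(t)| = t. So normal forms exist. The next lemma shows that they are unique.

**Lemma 5.** For normal types K, normal terms v and neutrals n at Θ,

  nf|K| = K,  nf|v| = v,  ⟦|n|⟧γ_Θ = ↑n.

*Proof.* By (b) and naturality, each assertion is preserved by pure renamings and projections. We use simultaneous induction on trees, including their undisplayed arguments.

*Occurrences.* The assertion for the last variable x[id] is (c). Every occurrence is obtained from such a variable by projections and a pure renaming.

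*Nodes indexed by a name.* Each of a, Fr_a K, fr_a v and n@a is the restriction along u_a of the node with the same subtrees and with a last. We may therefore assume that a is last in the remaining cases.

*Type formers and introductions.* The maps K and ↓ rebuild the node by applying K or ↓ to the values of its arguments. By (a) and (c), those values are taken at the generic environments of the arguments' own worlds. The induction hypothesis applies to each. For El n, use K(↑n) = El n.

*The node (n : K).* The candidate ⟦|K|⟧γ_Θ has normal type K, by induction. It is the candidate of names, an inductive candidate, or, by induction, the candidate ↑n′ when K = El n′. In each case ↓↑n = (n : K).

*Eliminations.* By induction, the neutral argument evaluates to ↑ of itself. Each semantic eliminator then returns ↑ of the same node, with K or ↓ applied to the values of its other arguments. By induction these are the original subtrees. For case, reducedness ensures that the third clause is the one used. ∎

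**Proof of (C).** By Section 3 it suffices to work in worlds. There every type and term is denoted by exactly one normal form.

This form is computable. Given an expression for t, enumerate reduced trees v together with derivations showing that v is well typed and that |v| = t. The search terminates by existence, and returns nf(t) by uniqueness. The same applies to types. So equality is decided by comparing finite trees.

To check a named expression, first check its immediate subexpressions in their respective worlds. The root is then defined exactly when finitely many equations between already constructed types or terms hold. This includes the premise of (Desc). All these equations are decidable, so type checking is decidable. Telescopes are checked entry by entry.

Finally, applying any type former other than El to the normal forms of its arguments gives a normal type. By uniqueness, this is the normal form of the resulting type. Hence these formers are injective and pairwise disjoint. ∎

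**Proof of (D).** Every neutral other than an occurrence has a smaller neutral over the same telescope. So there are no neutrals in a world (· | S).

By (C), a normal term there is a name if its type is Nm, an abstraction if its type is Иa.B, and a constructor if its type is inductive. Its undisplayed arguments are determined by its type. In particular, the normal terms of ℕ are the numerals.

The normal terms of Λ in scope S are exactly:

- var a, with a ∈ S;
- app v v′, with v and v′ normal terms of Λ in scope S;
- lam ⟨a⟩v, with v a normal term of Λ in scope S,a.

Names are positions in a scope, so these trees are exactly the α-classes of λ-terms with free variables in S. By Lemma 5, distinct trees denote distinct terms. ∎
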